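\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pa}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\vt}{\vartheta}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the weak Serrin-type criterion]
{A short proof of the weak Serrin-type criterion for the 3D full
compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie, Xu and Zhang showed that a strong solution of the three-dimensional full
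compressible Navier-Stokes equations persists as long as the density is bounded
and the temperature, or the velocity, stays in a weak Serrin class. We give a
shorter proof, in which one argument covers the Cauchy, Dirichlet and
Navier-slip problems, all physical viscosities, and initial vacuum. It rests on
a pointwise inequality for the div-curl form of the viscous operator, and on a
single Gronwall inequality for the material derivatives of the velocity and the
temperature. All nonlinear estimates are proved, including those of higher
order, and no earlier blowup criterion is used.
\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting ideal gas in a domain $\Omega\subset\R^3$ is
described by the system
\begin{equation}\label{NS}
\begin{cases}
\pa_t\rho+\div(\rho u)=0,\\
\pa_t(\rho u)+\div(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\nabla\div u+\nabla P=0,\\
c_v[\pa_t(\rho\theta)+\div(\rho u\theta)]-\kappa\Delta\theta+P\div u
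=2\mu|\mathcal D(u)|^2+\lambda(\div u)^2
\end{cases}
\end{equation}
for its density $\rho$, velocity $u$ and temperature $\theta$. Here
$P=R\rho\theta$ and $\mathcal D(u)=\frac12(\nabla u+\nabla u^t)$. The constants
$R,c_v,\kappa$ are positive, and
\begin{equation}\label{visc}
\mu>0,\qquad \lambda+\tfrac23\mu\ge0.
\end{equation}
We fix constants $\tilde\rho,\tilde\theta\ge0$, prescribe
$(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)$, and consider three problems.
The outer unit normal is denoted by $n$.
\begin{itemize}
\item Cauchy problem:
\begin{equation}\label{Cauchy}
\Omega=\R^3,\qquad(\rho,u,\theta)\to(\tilde\rho,0,\tilde\theta)
\quad\text{as }|x|\to\infty.
\end{equation}
\item Dirichlet problem: $\Omega$ is smooth and bounded, and
\begin{equation}\label{Dirichlet}
u=0,\quad\pa_n\theta=0\quad\text{on }\pa\Omega.
\end{equation}
\item Navier-slip problem: $\Omega$ is smooth, bounded and simply connected, and
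\begin{equation}\label{slip}
u\cdot n=0,\quad\curl u\times n=0,\quad\pa_n\theta=0\quad\text{on }\pa\Omega.
\end{equation}
\end{itemize}

Local strong solutions with vacuum were constructed by Cho-Kim \cite{CK}. The
question of which quantities must become unbounded when a solution breaks down
goes back to Nash \cite{Nash}. The answers closest to our subject are the
following.
\begin{itemize}
\item Sun-Wang-Zhang \cite{SWZ2} continued the solution under upper bounds on
$\rho$, $\rho^{-1}$ and $\theta$, provided $\lambda<7\mu$. For the Cauchy
problem with $\tilde\rho=\tilde\theta=0$ and $\lambda<3\mu$, Wen-Zhu \cite{WZ}
dispensed with the bound on $\rho^{-1}$.
\item Huang-Li-Wang \cite{HLW} and Huang-Li \cite{HL} combined Serrin's
condition on $u$ with a bound on $\div u$ and on $\rho$, respectively.
\item Feireisl-Wen-Zhu \cite{FWZ} proved for \eqref{Cauchy} and
\eqref{Dirichlet}, under \eqref{visc} alone, that it suffices to have $\rho$
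bounded and $\theta-\tilde\theta\in L^s_tL^r_x$ with $\frac2s+\frac3r\le2$ and
$r>\frac32$.
\item Xie-Xu-Zhang \cite{XXZ} replaced $L^r$ by weak $L^r$, for the temperature
as well as for the velocity, and included \eqref{slip}. They carry out the
estimates up to the bound on $\norm{\nabla u}_{L^\infty_tL^2_x}$, and refer to
the methods of \cite{FWZ,HLW,CL} for the remaining ones.
\end{itemize}
The purpose of this paper is to give a simpler proof of these two criteria of
\cite{XXZ}, with the higher-order estimates included.

We write $\int f=\int_\Omega f\,dx$, $\norm{\cdot}_p=\norm{\cdot}_{L^p(\Omega)}$
and $\vt=\theta-\tilde\theta$. The weak Lebesgue spaces are given by
$\norm{m}_{L^r_w}=\sup_{\tau>0}\tau|\{|m|>\tau\}|^{1/r}$ and
$L^\infty_w=L^\infty$. Let
\[
X=\{\psi\in L^6:\nabla\psi\in L^2\},\qquad
\norm{\psi}_X=\norm{\psi}_6+\norm{\nabla\psi}_2 .
\]

\begin{defi}[Strong solutions]\label{def}
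Let $q\in(3,6]$. A strong solution on $[0,T]$ satisfies \eqref{NS} almost
everywhere, one of \eqref{Cauchy}--\eqref{slip}, and
\begin{gather*}
\rho\ge0,\quad\rho-\tilde\rho\in C([0,T];H^1\cap W^{1,q}),\quad
\rho_t\in C([0,T];L^2\cap L^q),\\
(u,\vt)\in C([0,T];X),\quad
\nabla^2(u,\theta)\in C([0,T];L^2)\cap L^2(0,T;L^q),\\
\sqrt\rho\,(u_t,\theta_t)\in L^\infty(0,T;L^2),\quad(u_t,\theta_t)\in L^2(0,T;X).
\end{gather*}
\end{defi}

\noindent\textbf{Initial data.} The hypotheses are those of \cite{XXZ}. The data
satisfy the boundary conditions,
\[
\rho_0\ge0,\quad\rho_0-\tilde\rho\in H^1\cap W^{1,q},\quad(u_0,\vt_0)\in X,\quad
\nabla^2(u_0,\theta_0)\in L^2,\quad\sqrt{\rho_0}\,(u_0,\vt_0)\in L^2,
\]
and, for some $g_1,g_2\in L^2$,
\begin{equation}\label{compat}
\begin{cases}
\mu\Delta u_0+(\mu+\lambda)\nabla\div u_0-R\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g_1,\\
\kappa\Delta\theta_0+2\mu|\mathcal D(u_0)|^2+\lambda(\div u_0)^2=\sqrt{\rho_0}\,g_2.
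\end{cases}
\end{equation}
In a bounded domain the total mass is positive, as in \cite[Remark 2.6]{XXZ}.

\begin{rem}\label{rem-local}
The maximal existence time $T^*$ is understood as in \cite[Remark 1.2]{XXZ}. The
solution is strong on $[0,T]$ for each $T<T^*$, and it can be restarted and
continued past a finite $T^*$ if all the norms in Definition \ref{def} stay
bounded, that is, if
\begin{equation}\label{goal}
\begin{aligned}
&\sup_{t<T^*}\Big(\norm{\rho-\tilde\rho}_{H^1\cap W^{1,q}}+\norm{\rho_t}_{L^2\cap L^q}
+\norm{(u,\vt)}_X+\norm{\nabla^2(u,\theta)}_2+\norm{\sqrt\rho\,(u_t,\theta_t)}_2\Big)\\
&\qquad+\int_0^{T^*}\Big(\norm{(u_t,\theta_t)}_X^2
+\norm{\nabla^2(u,\theta)}_q^2\Big)dt<\infty .
\end{aligned}
\end{equation}
This is the local theory of \cite{CK}. Its version for the Neumann and slip
conditions is a standing assumption in \cite{XXZ}, and it is not reproved here
either. Our derivation of \eqref{goal} makes no use of it.
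\end{rem}

The main theorem is \cite[Theorem 1.3]{XXZ}.

\begin{thm}\label{thm-theta}
Let $(\rho,u,\theta)$ be a strong solution of \eqref{NS} with \eqref{Cauchy},
\eqref{Dirichlet} or \eqref{slip}, and suppose that its maximal existence time
$T^*$ is finite. Then
\[
\limsup_{T\to T^*}\big(\norm{\rho}_{L^\infty(0,T;L^\infty)}
+\norm{\theta-\tilde\theta}_{L^s(0,T;L^r_w)}\big)=\infty
\]
whenever
\begin{equation}\label{index}
s\in[1,\infty],\qquad r\in(\tfrac32,\infty],\qquad\frac2s+\frac3r\le2.
\end{equation}
\end{thm}

A few more lines give the velocity criterion \cite[Theorem 1.5]{XXZ}.

\begin{thm}\label{thm-u}
For a solution as in Theorem \ref{thm-theta},
\[
\limsup_{T\to T^*}\big(\norm{\rho}_{L^\infty(0,T;L^\infty)}
+\norm{u}_{L^s(0,T;L^r_w)}\big)=\infty
\]
whenever $s\in[2,\infty]$, $r\in(3,\infty]$ and $\frac2s+\frac3r\le1$.
\end{thm}

\begin{rem}
As a by-product, \cite{XXZ} also gives a criterion for the isentropic equations.
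That system is not considered here.
\end{rem}

Let us comment on the proof, beginning with what is borrowed. The lower-order
energy is that of \cite{XXZ}, which follows the scheme of \cite{FWZ}. So are the
multipliers, $|u|^2u$ for the momentum equation and $|u|^2$ for the temperature
equation, and the use of the momentum equation to rewrite the heat source (see
also \cite{HLW,HL}). The splitting $u=g+h$ and the logarithmic argument for
$\nabla\rho$ are taken from Sun-Wang-Zhang \cite{SWZ}. Energy estimates for
material derivatives are due to Hoff \cite{Hoff}. Cai-Li \cite{CL} observed that
a quadratic correction makes the material derivative of $u$ tangent to a slip
boundary.

There are three simplifications. First, we apply the multiplier $|u|^2u$ to the
div-curl form of the viscous operator. The only unfavorable term then involves
the trace-free part of $\mathcal D(u)$, which the viscous heating dominates
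\emph{pointwise} for every admissible $\lambda$ (Lemma \ref{lem-point}). The
cases $\lambda>0$ and $\lambda\le0$ of \cite{XXZ} thus merge. Moreover, we never
meet the integral $\int_{\pa\Omega}|u|^2(u\cdot\nabla n)\cdot u$, which the usual
form of the operator produces under \eqref{slip} and which has no sign in a
nonconvex domain.

Second, one first-order identity serves all three problems. It leads to the
inequality \eqref{master}, which uses only the bound on the density. Either
Serrin condition closes this inequality through the elementary Lemma
\ref{lem-weak}. Neither Lorentz space interpolation nor elliptic theory in weak
$L^r$ is needed.

Third, the material derivatives of $u$ and $\theta$ are bounded together, by
squaring one of the two energies (Lemma \ref{lem-high}). This skips the
customary intermediate step, in which the temperature equation is tested with a
time derivative of $\theta$. We differentiate the weak formulation and use only
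tangent test fields, so the boundary integrals estimated in \cite{CL} do not
arise.

Section 2 collects the tools. Theorems \ref{thm-theta} and \ref{thm-u} are
proved in Sections 3 and 4.

\section{Preliminary}

We write $x\lesssim y$ for $x\le Cy$, and $x\sim y$ for $x\lesssim y\lesssim x$.
Let $(\nabla u)_{ij}=\pa_ju_i$, $\dot f=f_t+u\cdot\nabla f$ and
$\nu=2\mu+\lambda\ge\frac43\mu$. Put
\[
\pi=P-R\tilde\rho\tilde\theta=R\rho\vt+R\tilde\theta(\rho-\tilde\rho),\qquad
Q=2\mu|\mathcal D(u)|^2+\lambda(\div u)^2,\qquad\sigma=Q-P\div u .
\]
Let $V$ be the space of vector fields $\phi\in X$ such that, on $\pa\Omega$,
$\phi=0$ in case \eqref{Dirichlet} and $\phi\cdot n=0$ in case \eqref{slip}. The
elements of $X$ or $V$ that lie in $C_c^\infty(\overline\Omega)$ are dense, and
we call them test functions. For a matrix $F$ let
$\LL F=\mu(F-F^t)+\nu(\operatorname{tr}F)I$, and define the symmetric form
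\[
a(v,\phi)=\int\LL\nabla v:\nabla\phi
=\int(\mu\curl v\cdot\curl\phi+\nu\div v\div\phi).
\]
By Sobolev's inequality, and by the div-curl inequality of \cite{vW} in case
\eqref{slip},
\begin{equation}\label{coercive}
\norm{\phi}_X^2\lesssim a(\phi,\phi)\lesssim\norm{\nabla\phi}_2^2,\qquad\phi\in V.
\end{equation}

We use the following known estimates for the linear Lam\'e system.

\begin{lem}\label{lem-Lame}
Let $2\le p\le6$ and $v\in V$.

(1) If $F\in L^2\cap L^p$ and $a(v,\phi)=\int F\cdot\phi$ for all test functions
$\phi\in V$, then $\norm{\nabla^2v}_p\lesssim\norm{F}_p$ and
$\norm{\nabla v}_X\lesssim\norm{F}_2$.

(2) If $f\in L^2\cap L^p$ and $a(v,\phi)=\int f\div\phi$ for all $\phi\in V$,
then $\norm{\nabla v}_p\lesssim\norm{f}_p$. If $f\in H^1\cap W^{1,q}$, then also
\begin{equation}\label{log}
\norm{\nabla v}_\infty\lesssim(1+\norm{f}_2+\norm{f}_\infty)\ln(e+\norm{\nabla f}_q).
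\end{equation}
\end{lem}

For \eqref{Cauchy} and \eqref{Dirichlet}, see \cite[Propositions 2.1, 2.2 and
Lemma 2.3]{SWZ}. For \eqref{slip}, part (1) is \cite[Lemma 2.4]{CL} combined
with \eqref{coercive}. In part (2) one then has $v=\nabla\varphi$, where
$\nu\Delta\varphi=f-\bar f$, $\pa_n\varphi=0$, and $\bar f$ is the mean of $f$.
The $L^p$ bound is therefore the one for the Neumann problem. Since $\curl v=0$,
\eqref{log} follows from (1) and \cite[Lemma 2.7]{CL}, which states that
\[
\norm{\nabla v}_\infty\lesssim(\norm{\div v}_\infty+\norm{\curl v}_\infty)
\ln(e+\norm{\nabla^2v}_q)+\norm{\nabla v}_2+1
\]
for $v\in W^{2,q}$ satisfying the slip conditions. We also use the classical
analogue of (1) for the Laplacian, on $\R^3$ or with the Neumann condition.

The next lemma is the key to the lower-order estimates.

\begin{lem}\label{lem-point}
With $K=1+\frac{\nu}{2\mu}$, one has pointwise
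\[
\LL\nabla u:\nabla(|u|^2u)+K|u|^2Q\ge\mu|u|^2|\nabla u|^2 .
\]
\end{lem}

\begin{proof}
Let $d=\div u$, $\omega=\curl u$ and $S=\mathcal D(u)-\frac13dI$. Then
\[
|\nabla u|^2=|S|^2+\tfrac13d^2+\tfrac12|\omega|^2,\qquad
Q=2\mu|S|^2+(\lambda+\tfrac23\mu)d^2\ge2\mu|S|^2,
\]
and $\nabla|u|^2=2Su+\frac23du+u\times\omega$. Consequently
\begin{align*}
\omega\cdot\curl(|u|^2u)&=|u|^2|\omega|^2+|u\times\omega|^2+2Su\cdot(u\times\omega)
\ge|u|^2(|\omega|^2-|S|^2),\\
d\div(|u|^2u)&=\tfrac53|u|^2d^2+2d\,u\cdot Su\ge|u|^2(\tfrac23d^2-|S|^2).
\end{align*}
Multiply the first line by $\mu$, the second by $\nu$, and add. As $\nu\ge\mu$,
the sum is at least
$|u|^2\big(\mu|\nabla u|^2-(2\mu+\nu)|S|^2\big)$, and $(2\mu+\nu)|S|^2\le KQ$.
\end{proof}

Weak Lebesgue norms enter only through the following inequality.

\begin{lem}\label{lem-weak}
Let $r\in(\frac32,\infty]$, $\alpha=\frac3{2r}$, $\frac1\ell=\frac12-\frac1{2r}$
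and $\frac1{\ell'}=\frac12+\frac1{2r}$. Then
\[
\int|m|f^2\le\norm{f}_\ell\norm{mf}_{\ell'}
\lesssim\norm{m}_{L^r_w}\norm{f}_2^{2-2\alpha}\norm{f}_6^{2\alpha}.
\]
\end{lem}

\begin{proof}
H\"older's inequality gives the first bound, the case $r=\infty$, and
$\norm{f}_\ell\le\norm{f}_2^{1-\alpha}\norm{f}_6^\alpha$. Let $r<\infty$ and
$\norm{m}_{L^r_w}=1$. Put $\frac1k=\frac13+\frac1{2r}$, so that $k<r$. For
$\tau>0$, integration of the distribution function of $m$ gives
\[
\norm{mf}_{\ell'}\le\norm{m1_{|m|\le\tau}}_{2r}\norm{f}_2
+\norm{m1_{|m|>\tau}}_k\norm{f}_6
\lesssim\tau^{1/2}\big(\norm{f}_2+\tau^{-r/3}\norm{f}_6\big).
\]
Choose $\tau^{r/3}=\norm{f}_6/\norm{f}_2$.
\end{proof}

Now let $(\rho,u,\theta)$ be a strong solution on $[0,T]$. Then $u$ and $\theta$
are bounded, and $u\cdot\nabla u$, $u\cdot\nabla\theta\in L^\infty(0,T;H^1)$.
The flow of $u\in L^2(0,T;W^{1,\infty})$ carries $\rho_0\,dx$ to $\rho\,dx$.
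This gives the transport formula $\ddt\int\rho f=\int\rho\dot f$, as well as
\[
\norm{\sqrt\rho f(t)}_2\le\norm{\sqrt{\rho_0}f(0)}_2+\int_0^t\norm{\sqrt\rho\dot f}_2 .
\]
In particular $\sqrt\rho u$ and $\sqrt\rho\vt$ lie in $L^\infty(0,T;L^2)$. So do
$\pi$, $\nabla\pi$ and $\pi_t$.

The momentum equation reads $\rho\dot u=\div\Sigma$, where
$\Sigma=\LL\nabla u-\pi I$. Under \eqref{slip} the vector
$\Sigma n=\mu\curl u\times n+(\nu\div u-\pi)n$ is normal to $\pa\Omega$. Hence,
in all three problems,
\begin{align}
\int\rho\dot u\cdot\phi+\int\Sigma:\nabla\phi&=0
&&(\phi\in V,\ \sqrt\rho\phi\in L^2),\label{M}\\
c_v\int\rho\dot\theta\psi+\kappa\int\nabla\theta\cdot\nabla\psi&=\int\sigma\psi
&&(\psi\in X,\ \sqrt\rho\psi\in L^2).\label{H}
\end{align}
On $\R^3$, here and below, we use that $\int\div F=0$ if $F\in L^{3/2}$ and
$\div F\in L^1$.

We shall need to differentiate these identities along the flow. For a matrix or
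row vector field $F$ with $F\in L^\infty(0,T;H^1)$ and $F_t\in L^2(0,T;L^2)$,
put $F^\sharp=\dot F+F\div u-F\nabla u^t$. Since $u\cdot n=0$, one integration
by parts shows that, for test functions $\phi$,
\begin{equation}\label{sharp}
\int F_t:\nabla\phi-\int F:\nabla(u\cdot\nabla\phi)=\int F^\sharp:\nabla\phi .
\end{equation}
The following weighted form of the Lions-Magenes lemma justifies the resulting
energy identities within the class of Definition \ref{def}.

\begin{lem}\label{lem-chain}
Let $z$ belong to $L^2(0,T;V)$ or $L^2(0,T;X)$, with
$\sqrt\rho z\in L^\infty(0,T;L^2)$. Suppose that, for all test functions $\phi$
in the same space,
\[
\langle\rho\dot z,\phi\rangle:=\ddt\int\rho z\cdot\phi
-\int\rho z\cdot(u\cdot\nabla\phi)=\Lambda(\phi)
\]
as distributions in $t$, where $\Lambda=\Lambda(t)$ is linear and
$|\Lambda(\phi)|\le k(t)(\norm{\phi}_X+\norm{\sqrt\rho\phi}_2)$ with
$k\in L^2(0,T)$. Then $\int\rho|z|^2\in W^{1,1}(0,T)$ and
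$\frac12\ddt\int\rho|z|^2=\Lambda(z)$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near the origin, and let a superscript
$\delta$ denote mollification in time. Then
\[
\frac12\ddt\int\chi\rho|z^\delta|^2=\int\pa_t(\rho z^\delta)\cdot\chi z^\delta
-\frac12\int\rho u\cdot\nabla(\chi|z^\delta|^2).
\]
As $\rho_t\in L^\infty_tL^2_x$ and $z\in L^2_tL^6_x$, Friedrichs' commutator
lemma gives $\pa_t(\rho z^\delta-(\rho z)^\delta)\to0$ in
$L^2_{loc}(0,T;L^{3/2})$. Evaluate $\int\pa_t(\rho z)^\delta\cdot\chi z^\delta$
by the mollified hypothesis and let $\delta\to0$. This yields
\[
\frac12\ddt\int\chi\rho|z|^2=\Lambda(\chi z)+\frac12\int\rho|z|^2u\cdot\nabla\chi .
\]
Replace $\chi$ by $\chi(\cdot/j)$ and let $j\to\infty$, recalling that $u$ is
bounded.
\end{proof}

\section{Proof of Theorem \ref{thm-theta}}

Suppose that $T^*<\infty$ and that, for some $(s,r)$ as in \eqref{index},
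\begin{gather}
\rho\le M^*\quad\text{in }\Omega\times[0,T^*),\label{ass-rho}\\
\vt\in L^s(0,T^*;L^r_w).\label{ass-theta}
\end{gather}
We shall prove \eqref{goal}. The positive constants $c,C$ may depend on the
solution and on $T^*$, but not on $t<T^*$. Assumption \eqref{ass-theta} is used
only in the proof of Corollary \ref{cor-low}.

Define $h(t)\in V$ by $a(h,\phi)=\int\pi\div\phi$ for all $\phi\in V$, and let
$g=u-h$. By \eqref{M},
\begin{equation}\label{g}
a(g,\phi)=-\int\rho\dot u\cdot\phi\qquad(\phi\in V,\ \sqrt\rho\phi\in L^2).
\end{equation}
The energy $E$, the dissipation $D$ and the remainder $J$ are defined by
\begin{gather*}
E=1+\int\big(\rho|u|^2+|\rho-\tilde\rho|^2+\rho\vt^2+\rho|u|^4+|\nabla u|^2\big),\\
U=\norm{\sqrt\rho\dot u}_2,\qquad W=\norm{\,|u|\nabla u}_2,\qquad
\Theta=\norm{\nabla\theta}_2,\\
D=E+U^2+W^2+\Theta^2,\qquad J^2=\int\rho|u|^2(\vt^2+|\nabla h|^2).
\end{gather*}
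We have
\begin{equation}\label{Poincare}
\norm{\psi}_X\lesssim\norm{\nabla\psi}_2+\norm{\sqrt\rho\psi}_2,\qquad
\norm{\,|u|^2}_X\lesssim W,\qquad\norm{Pu}_2\lesssim J+E^{1/2}.
\end{equation}
On $\R^3$ the first bound is Sobolev's inequality. In a bounded domain it follows
from Poincar\'e's inequality, since
$\bar\psi\int\rho_0=\int\rho\psi-\int\rho(\psi-\bar\psi)$. The second is
\eqref{coercive} for $|u|u\in V$, and the third follows from
$|P|\lesssim\rho|\vt|+\rho$. Also
$\norm{\rho-\tilde\rho}_6^6\lesssim\norm{\rho-\tilde\rho}_2^2\le E$, so Lemma
\ref{lem-Lame} gives
\begin{equation}\label{elliptic}
\begin{gathered}
\norm{\nabla g}_X\lesssim U,\qquad
\norm{\nabla h}_2\lesssim\norm{\pi}_2\lesssim\norm{\sqrt\rho\vt}_2+\norm{\rho-\tilde\rho}_2,\\
\norm{\vt}_6+\norm{\pi}_6+\norm{\nabla h}_6+\norm{\nabla u}_6\lesssim U+\Theta+E^{1/2}.
\end{gathered}
\end{equation}

\subsection{Zero-order estimates}

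\begin{lem}\label{lem-0}
Under \eqref{ass-rho},
\begin{gather}
\ddt\int\big(\rho|u|^2+|\rho-\tilde\rho|^2+c_v\rho\vt^2\big)+2\kappa\Theta^2
\le CE+2\int\sigma\vt,\label{E0}\\
\ddt\int\rho|u|^2\Big(\frac14|u|^2-Kc_v\vt\Big)+\frac\mu2W^2
\le C(\Theta^2+J^2+UJ+E).\label{E4}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{E0}, take $\phi=2u$ in \eqref{M} and $\psi=2\vt$ in \eqref{H}, and add
the identity $\ddt\int|\rho-\tilde\rho|^2=-\int(\rho^2-\tilde\rho^2)\div u$.

For \eqref{E4}, take $\phi=|u|^2u$ and $\psi=|u|^2$. We may replace $\pi$ by $P$
in \eqref{M}, because $(P-\pi)\int\div(|u|^2u)=0$; on $\R^3$, note that
$(P-\pi)u\in L^2$. Thus
\begin{gather*}
\frac14\ddt\int\rho|u|^4+\int\LL\nabla u:\nabla(|u|^2u)=\int P\div(|u|^2u),\\
-c_v\ddt\int\rho\vt|u|^2+\int|u|^2Q
=\int\big(P|u|^2\div u+\kappa\nabla\theta\cdot\nabla|u|^2-2c_v\rho\vt\,u\cdot\dot u\big).
\end{gather*}
Both right-hand sides are at most $CW(\norm{Pu}_2+\Theta)+CUJ$. Add $K$ times the
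second identity to the first, and apply Lemma \ref{lem-point}, \eqref{Poincare}
and Young's inequality.
\end{proof}

\subsection{First-order estimates}

\begin{lem}\label{lem-1}
Under \eqref{ass-rho}, for $\psi$ as in \eqref{H},
\begin{equation}\label{source}
\Big|\int\sigma\psi\Big|\lesssim U\norm{\sqrt\rho\,u\psi}_2+(W+J+E^{1/2})\norm{\psi}_X .
\end{equation}
Moreover,
\begin{equation}\label{E1}
\ddt a(g,g)+U^2\le C(W^2+\Theta^2+J^2+E).
\end{equation}
\end{lem}

\begin{proof}
The stress $\mathbb T=2\mu\mathcal D(u)+(\lambda\div u-P)I$ satisfies
$\div\mathbb T=\rho\dot u$ and $\mathbb T:\nabla u=\sigma$. Hence
\[
\int\sigma\psi=-\int\rho\dot u\cdot u\,\psi-\int\mathbb Tu\cdot\nabla\psi
+\int_{\pa\Omega}\psi\,\mathbb Tu\cdot n\,dS ,
\]
and $\norm{\mathbb Tu}_2\lesssim W+\norm{Pu}_2$. The last integral is present
only under \eqref{slip}. In that case $\curl u\times n=0$, and tangential
differentiation of $u\cdot n=0$ gives
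\[
\mathbb Tu\cdot n=2\mu(u\cdot\nabla u)\cdot n=-2\mu(u\cdot\nabla n)\cdot u .
\]
By the trace theorem, the boundary integral is bounded by
$C\norm{\,|u|^2}_X\norm{\psi}_X$. Now \eqref{source} follows from
\eqref{Poincare}.

Next take $\phi=u_t=g_t+h_t$ in \eqref{g}, and let $\psi=\div g\in H^1$. The
definition of $h$ gives $a(h_t,g)=\int P_t\psi$, so
\[
\frac12\ddt a(g,g)+U^2=\int\rho\dot u\cdot(u\cdot\nabla u)-\int P_t\psi .
\]
Since $P_t=R\rho\dot\theta-\div(Pu)$, equation \eqref{H} yields
\[
\int P_t\psi=\int\Big(Pu-\frac{R\kappa}{c_v}\nabla\theta\Big)\cdot\nabla\psi
+\frac R{c_v}\int\sigma\psi .
\]
Here $\norm{\psi}_X\lesssim U$ by \eqref{elliptic}, and
$\norm{\sqrt\rho\,u\psi}_2\lesssim W+J$ because $\psi=\div u-\div h$. Using
\eqref{source}, we obtain
$\frac12\ddt a(g,g)+U^2\le CU(W+\Theta+J+E^{1/2})$, which implies \eqref{E1}.
\end{proof}

We now add \eqref{E1}, $M_1$ times \eqref{E4} and $M_2$ times \eqref{E0}. The
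corresponding functional is
\[
\mathcal E=1+a(g,g)+M_1\int\rho|u|^2\Big(\frac14|u|^2-Kc_v\vt\Big)
+M_2\int\big(\rho|u|^2+|\rho-\tilde\rho|^2+c_v\rho\vt^2\big).
\]
First fix $M_1$ large enough to absorb the term $CW^2$ in \eqref{E1}. Then fix
$M_2$ large enough to absorb all multiples of $\Theta^2$ and to ensure
$\mathcal E\sim E$. The latter is possible by the bound on $\norm{\nabla h}_2$ in
\eqref{elliptic} and the inequality
$Kc_v|u|^2|\vt|\le\frac18|u|^4+C\vt^2$. After applying Young's inequality to
$UJ$, we have shown that \eqref{ass-rho} alone implies
\begin{equation}\label{master}
\mathcal E'+cD\le C\Big(E+J^2+\Big|\int\sigma\vt\Big|\Big),\qquad\mathcal E\sim E .
\end{equation}

To estimate the right-hand side, set
\[
f=|\nabla u|+|\nabla h|+\sqrt\rho\,|\vt|+\sqrt\rho\,|u|^2 .
\]
By \eqref{Poincare} and \eqref{elliptic}, $\norm{f}_2^2\lesssim E$ and
$\norm{f}_6^2\lesssim D$. Let $m\in L^s(0,T^*;L^r_w)$ with $(s,r)$ as in
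\eqref{index}. For every $\epsilon>0$, Lemma \ref{lem-weak} and Young's
inequality give
\begin{equation}\label{Serrin}
\int|m|f^2\le\norm{f}_\ell\norm{mf}_{\ell'}\le\epsilon D+C_\epsilon\beta E,
\qquad\beta=\norm{m}_{L^r_w}^{1/(1-\alpha)} .
\end{equation}
Condition \eqref{index} says that $\frac1{1-\alpha}\le s$, so
$\beta\in L^1(0,T^*)$.

\begin{cor}\label{cor-low}
Under \eqref{ass-rho} and \eqref{ass-theta},
\begin{equation}\label{low}
\sup_{t<T^*}E+\int_0^{T^*}D\,dt<\infty .
\end{equation}
\end{cor}

\begin{proof}
Pointwise, $\rho|u|^2\vt^2+|\sigma\vt|\lesssim|\vt|f^2+f^2$. For the other part
of $J^2$, split $h=h_1+h_2$ according to
$\pi=R\rho\vt+R\tilde\theta(\rho-\tilde\rho)$. Since $2<2\ell'\le4$, Lemma
\ref{lem-Lame}(2) gives
\begin{align*}
\int\rho|u|^2|\nabla h|^2
&\lesssim\norm{f}_\ell\norm{\nabla h_1}_{2\ell'}^2+\norm{f}_2\norm{\nabla h_2}_4^2\\
&\lesssim\norm{f}_\ell\norm{\rho^2\vt^2}_{\ell'}+\norm{f}_2\norm{\rho-\tilde\rho}_2
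\lesssim\norm{f}_\ell\norm{\vt f}_{\ell'}+E .
\end{align*}
Thus \eqref{master} and \eqref{Serrin}, with $m=\vt$ and $\epsilon$ small, yield
$\mathcal E'+cD\le C(1+\beta)\mathcal E$. Gronwall's inequality proves
\eqref{low}.
\end{proof}

\subsection{Higher-order estimates}

\begin{lem}\label{lem-high}
Under \eqref{ass-rho} and \eqref{low},
\[
\sup_{t<T^*}\big(\norm{\sqrt\rho\dot u}_2+\norm{\sqrt\rho\dot\theta}_2
+\norm{\nabla\theta}_{H^1}\big)
+\int_0^{T^*}\big(\norm{\dot u}_X^2+\norm{\dot\theta}_X^2\big)dt<\infty .
\]
\end{lem}

\begin{proof}
In case \eqref{slip}, let $N\in C^\infty(\overline\Omega)$ be an extension of
$n$. In the other two cases let $N=0$. Define
\[
B\phi=\big((u\cdot\nabla N)\cdot\phi\big)N,\qquad b=Bu,\qquad w=\dot u+b .
\]
If $\phi\in V$ and $\nabla^2\phi\in L^2$, then $u\cdot\nabla\phi+B\phi\in V$.
Indeed, under \eqref{Dirichlet} this field vanishes on $\pa\Omega$ together with
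$u$, and under \eqref{slip} its normal component is the tangential derivative
$u\cdot\nabla(\phi\cdot N)=0$. In particular $w\in V$. Put
\[
A=1+\norm{\sqrt\rho w}_2^2+\Theta^2,\qquad Z=\norm{\sqrt\rho\dot\theta}_2,\qquad Y=A+Z .
\]

\emph{Step 1. Bounds at a fixed time.}
Terms containing $N$ occur only in a bounded domain, and $\norm{u}_X\le C$ by
\eqref{low}. Hence $\norm{b}_2\le C$, so that $A\sim1+U^2+\Theta^2$ and
\begin{equation}\label{A-int}
A\in L^1(0,T^*).
\end{equation}
By \eqref{elliptic},
\begin{equation}\label{Lp}
\norm{u}_\infty+\norm{\nabla u}_p+\norm{\pi}_p+\norm{\rho\vt}_p\lesssim A^{1/2},
\qquad2\le p\le6 .
\end{equation}
Thus $\norm{\sigma}_2\lesssim A$, and the equation
$\kappa\Delta\theta=c_v\rho\dot\theta-\sigma$ gives
\begin{equation}\label{theta-H2}
\norm{\nabla\theta}_X\lesssim Y,\qquad
\norm{\,|\nabla u||\nabla\theta|\,}_2+\norm{\nabla(u\cdot\nabla\theta)}_2\lesssim A^{1/2}Y .
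\end{equation}
Since $|\nabla b|\lesssim|u||\nabla u|+|u|^2$ and
$|\dot b|\lesssim|u||\dot u|+|u|^3$, H\"older's inequality also gives
\begin{equation}\label{b}
\norm{\nabla b}_2+\norm{\rho\dot b}_{6/5}\lesssim A^{1/2},\qquad
\norm{B\phi}_2+\norm{\nabla(B\phi)}_{3/2}\lesssim\norm{\phi}_X .
\end{equation}
The material derivative of $\nabla v$ is $\nabla\dot v-\nabla v\nabla u$, and
$\dot P=R\rho\dot\theta-P\div u$. Therefore \eqref{Lp}--\eqref{b} imply
\begin{equation}\label{principal}
\norm{\Sigma^\sharp-\LL\nabla w}_2\lesssim Y,\qquad
\norm{(\nabla\theta)^\sharp-\nabla\dot\theta}_2\lesssim A^{1/2}Y .
\end{equation}
The same two formulas show that
\[
|\dot\sigma+\sigma\div u|\lesssim\big(|\nabla\dot u|+|\nabla u|^2+\rho|\dot\theta|\big)
\big(|\nabla u|+\rho|\vt|+\rho\big).
\]
The first factor has $L^2$ norm at most $C(\norm{\nabla w}_2+Y)$. By \eqref{Lp}
with $p=3$ and \eqref{Poincare},
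\begin{equation}\label{sigma-dot}
\int|\dot\sigma+\sigma\div u||\psi|\lesssim A^{1/2}(\norm{\nabla w}_2+Y)
\big(\norm{\nabla\psi}_2+\norm{\sqrt\rho\psi}_2\big).
\end{equation}

\emph{Step 2. Two energy inequalities.}
Let $\phi\in V$ and $\psi\in X$ be test functions. Differentiate \eqref{M} and
\eqref{H} in time, and subtract the same identities written for
$u\cdot\nabla\phi+B\phi$ and $u\cdot\nabla\psi$. By \eqref{sharp} and the
transport formula for $b\cdot\phi$,
\begin{align}
\langle\rho\dot w,\phi\rangle&=-\int\Sigma^\sharp:\nabla\phi
+\int\big(\rho\dot u\cdot B\phi+\Sigma:\nabla(B\phi)+\rho\dot b\cdot\phi\big),\label{Mdot}\\
c_v\langle\rho\ddot\theta,\psi\rangle&=-\kappa\int(\nabla\theta)^\sharp\cdot\nabla\psi
+\int(\dot\sigma+\sigma\div u)\psi .\label{Hdot}
\end{align}
By \eqref{Lp} and \eqref{b}, the last integral in \eqref{Mdot} is bounded by
$CA^{1/2}\norm{\phi}_X$. For each $T<T^*$, Definition \ref{def} ensures that
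$Y\in L^\infty(0,T)$ and $w,\dot\theta\in L^2(0,T;X)$. So Lemma \ref{lem-chain}
applies to $z=w$ and to $z=\dot\theta$.

From \eqref{Mdot}, \eqref{principal} and \eqref{coercive} we get
$\ddt\norm{\sqrt\rho w}_2^2+c\norm{\nabla w}_2^2\le CY^2$. By \eqref{theta-H2},
\[
\ddt\Theta^2=2\int\nabla\theta\cdot\nabla(\dot\theta-u\cdot\nabla\theta)
\lesssim A^{1/2}\norm{\nabla\dot\theta}_2+AY .
\]
Adding these and using $A\le Y$, we obtain
\begin{equation}\label{A}
A'+c\norm{\nabla w}_2^2\le C\big(Y^2+A^{1/2}\norm{\nabla\dot\theta}_2\big).
\end{equation}
Likewise \eqref{Hdot}, \eqref{principal}, \eqref{sigma-dot} and Young's
inequality give
\begin{equation}\label{Z}
(Z^2)'+c\norm{\nabla\dot\theta}_2^2\le CA\big(\norm{\nabla w}_2^2+Y^2\big).
\end{equation}

\emph{Step 3. Conclusion.}
Multiply \eqref{A} by $2MA$ and add \eqref{Z}, with the constant $M\ge1$ so large
that $CA\norm{\nabla w}_2^2$ is absorbed. Since
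$A^{3/2}\norm{\nabla\dot\theta}_2\le\epsilon\norm{\nabla\dot\theta}_2^2+C_\epsilon AY^2$,
we arrive at
\[
(MA^2+Z^2)'+c\big(\norm{\nabla w}_2^2+\norm{\nabla\dot\theta}_2^2\big)\le CA\,(MA^2+Z^2).
\]
By \eqref{A-int} and Gronwall's inequality, $Y$ is bounded and
$\nabla w,\nabla\dot\theta\in L^2(0,T^*;L^2)$. The lemma now follows from
\eqref{Poincare}, \eqref{theta-H2} and \eqref{b}.
\end{proof}

\begin{lem}\label{lem-final}
Under \eqref{ass-rho} and \eqref{low}, the bound \eqref{goal} holds.
\end{lem}

\begin{proof}
By Lemma \ref{lem-high} and \eqref{elliptic}, $u$ and $\vt$ are bounded in
$W^{1,6}\subset L^\infty$ uniformly for $t<T^*$. Hence $\pi$ is bounded in
$L^2\cap L^\infty$. Set
\[
y=e+\norm{\nabla\rho}_2+\norm{\nabla\rho}_q,\qquad
\eta=1+\norm{\dot u}_6+\norm{\dot\theta}_6\in L^2(0,T^*).
\]
For $p\in\{2,q\}$ we have $\norm{\nabla\pi}_p\lesssim y$ and
$\norm{\rho\dot u}_p+\norm{\rho\dot\theta}_p\lesssim\eta$. Lemma \ref{lem-Lame}
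gives
\begin{equation}\label{last}
\norm{\nabla^2u}_p\lesssim\norm{\rho\dot u}_p+y,\qquad
\norm{\nabla u}_\infty\lesssim\norm{\nabla g}_2+\norm{\nabla^2g}_q+\norm{\nabla h}_\infty
\lesssim\eta+\ln y .
\end{equation}
Taking the gradient of the continuity equation, we find
\[
\ddt\norm{\nabla\rho}_p\lesssim\norm{\nabla u}_\infty\norm{\nabla\rho}_p+\norm{\nabla^2u}_p .
\]
Thus $(\ln y)'\lesssim\eta\ln y$, and $y$ is bounded.

Now \eqref{last} gives $\norm{\nabla^2u}_2\le C$ and
$\norm{\nabla^2u}_q+\norm{\nabla u}_\infty\lesssim\eta$. Consequently
$\norm{\nabla^2\theta}_q\lesssim\norm{\rho\dot\theta}_q+\norm{\sigma}_q\lesssim\eta$,
and $\rho_t=-u\cdot\nabla\rho-\rho\div u$ is bounded in $L^2\cap L^q$. Finally,
$u\cdot\nabla u$ and $u\cdot\nabla\theta$ are bounded in $H^1$. The bounds of
Lemma \ref{lem-high} on $(\dot u,\dot\theta)$ therefore pass to
$(u_t,\theta_t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-theta}}
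If the conclusion fails, then \eqref{ass-rho} and \eqref{ass-theta} hold.
Corollary \ref{cor-low} and Lemma \ref{lem-final} give \eqref{goal}. Moreover,
at almost every $t<T^*$ the conditions \eqref{compat} hold with
$g_1=\sqrt\rho\dot u$ and $g_2=\sqrt\rho(c_v\dot\theta+R\theta\div u)$. These
functions and $\sqrt\rho\,(u,\vt)$ are bounded in $L^2$ uniformly in $t$. By
Remark \ref{rem-local} the solution continues past $T^*$, which contradicts
maximality. \qed

\section{Proof of Theorem \ref{thm-u}}

Suppose that $T^*<\infty$, that \eqref{ass-rho} holds, and that
$u\in L^s(0,T^*;L^r_w)$ with $(s,r)$ as in Theorem \ref{thm-u}. Then $m=|u|^2$
belongs to $L^{s/2}(0,T^*;L^{r/2}_w)$. The pair $(\frac s2,\frac r2)$ satisfies
\eqref{index}, so \eqref{Serrin} gives, for some $\beta\in L^1(0,T^*)$,
\[
W^2+J^2\lesssim\int|u|^2f^2\le\epsilon D+C_\epsilon\beta E .
\]
By \eqref{source} with $\psi=\vt$ and \eqref{Poincare},
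\[
\Big|\int\sigma\vt\Big|\lesssim D^{1/2}(W+J+E^{1/2}).
\]
Insert the second bound in \eqref{master}, apply Young's inequality, and then
use the first bound with $\epsilon$ small. The result is
$\mathcal E'+cD\le C(1+\beta)\mathcal E$, so \eqref{low} holds. Lemma
\ref{lem-final} yields \eqref{goal}, and the solution continues past $T^*$ as
before. This contradiction proves the theorem. \qed

\end{document}
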